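\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\aff}{\mathbb{A}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Spec}{\mathrm{Spec}}

\title{A group-theoretic criterion for the degeneration of typical Galois covers}
\author{Claude}
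\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a finite group, and consider the $G$-Galois covers of the projective line over a valued field of mixed characteristic $(0,p)$ whose branch points have distinct reductions. If the Sylow $p$-subgroup of $G$ is normal, an argument of Raynaud shows that all of these covers have toric rank $0$. We prove a strong converse. If the Sylow $p$-subgroup is not normal and the branch points are generic, then all but an exponentially small proportion of the covers have toric rank at least a constant times the number of branch points. More precisely, this linear lower bound holds for the multiplicity, in the homology of the dual graph, of every nontrivial irreducible representation with a vector fixed by a Sylow normalizer. The proof uses a maximum principle for the different in one-parameter families of covers.
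\end{abstract}

\section{Introduction} \label{sec intro}

Let $K$ be a complete discretely valued field of characteristic $0$ whose residue field $k$ is algebraically closed of characteristic $p>0$. We write $v$ for the valuation on an algebraic closure $\bar K$, normalized by $v(p)=1$, and $\cO$ for its valuation ring. The reduction of $z\in\cO$ is denoted $\bar z$. Let $G$ be a finite group and $P$ a Sylow $p$-subgroup of $G$.

\begin{dfn} \label{dfn cover}
A \emph{$G$-cover} is a smooth projective curve $Y/\bar K$, not necessarily connected, with an action of $G$ and a finite map $Y\to\proj^1$ which is generically a $G$-torsor.

Suppose that $Y$ is connected, and let $\Gamma$ be the dual graph of the special fiber of a $G$-equivariant semistable model. The \emph{toric rank} $t(Y)$ is the dimension of $H_1(\Gamma,\cc)$. For an irreducible complex representation $\rho$ of $G$, we write $t_\rho(Y)$ for the multiplicity of $\rho$ in $H_1(\Gamma,\cc)$.
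\end{dfn}

\begin{rmk} \label{rmk quotients}
These numbers do not depend on the model. We have $t(Y)=0$ exactly when the Jacobian has potentially good reduction, and $t(Y)$ equals the genus exactly when $Y$ is potentially degenerate. For any subgroup $J\leq G$ we have $t(Y/J)=\sum_\rho t_\rho(Y)\dim\rho^J$.
\end{rmk}

When $p\nmid\#G$, the toric rank is determined by the monodromy and by the \emph{cluster data} of the branch points, that is, by the valuations of their differences. When $G$ is cyclic of order $p$ this fails, but Yelton \cite[Theorem 1.3, Proposition 6.6]{yelton} has shown that the cluster data still bounds the toric rank and still decides potential degeneracy. In both cases, loops in $\Gamma$ arise only when branch points collide. Call a finite subset of $\proj^1(\bar K)$ \emph{equidistant} if its points have distinct reductions. In both cases, then, a cover with equidistant branch set has toric rank $0$.

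We determine the finite groups for which the cluster data can exert this kind of control. For all other groups the control is lost for almost every cover, in the following sense. Fix a compatible system of roots of unity, so that the local monodromy of a $G$-cover at a point is a conjugacy class of $G$.

\begin{dfn} \label{dfn generic}
Elements of $\cO$ are \emph{generic over} a subfield $K_0\subset\bar K$ if their reductions are algebraically independent over the residue field of $K_0$. They are \emph{generic} if they are generic over $\qq$.

A \emph{type} consists of a finite set $\cB\subset\proj^1(\bar K)$ containing $\infty$ and a conjugacy class $C_z$ of $G$, possibly trivial, for each $z\in\cB$. A $G$-cover has this type if it is unbranched outside $\cB$ and has local monodromy $C_z$ at each $z\in\cB$. The type is \emph{$m$-generic} if there is a subset $\cB_0\subset\cB\cap\cO$ such that
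\begin{enumerate}[(i)]
\item the elements of $\cB_0$ are generic over the field generated by the other finite points of $\cB$, and
\item $G$ is generated by those classes which are attached to at least $m$ points of $\cB_0$.
\end{enumerate}
\end{dfn}

The main example is the equidistant set $\cB=\{z_1,\dots,z_r,\infty\}$ with $z_1,\dots,z_r$ generic, where each class in some generating collection is used at a fixed positive proportion of the points. There $m$, $r$, and the genus all have the same order of magnitude.

\begin{thm} \label{thm main}
Let $G$ be a finite group with Sylow $p$-subgroup $P$.
\begin{enumerate}[(a)]
\item If $P$ is normal, then every connected $G$-cover with equidistant branch set has toric rank $0$.
\item Let $\rho$ be a nontrivial irreducible representation of $G$ which has a nonzero vector fixed by the normalizer $N_G(P)$. (Such a $\rho$ exists if and only if $P$ is not normal.) There are constants $c>0$ and $m_0$, depending only on $G$ and $p$, with the following property. For every $m\geq m_0$ and every $m$-generic type, all but a proportion of at most $e^{-cm}$ of the connected $G$-covers $Y$ of that type satisfy
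\begin{equation*}
t(Y)\geq t_\rho(Y)\geq cm.
\end{equation*}
\end{enumerate}
\end{thm}

Part (a) is essentially due to Raynaud. Our result is part (b).

\begin{cor} \label{cor criterion}
The toric ranks of the connected $G$-covers with equidistant branch set are bounded if and only if $G$ has a normal Sylow $p$-subgroup, and in that case they all vanish.
\end{cor}

By Remark \ref{rmk quotients}, the theorem also applies to covers which are not Galois.

\begin{cor} \label{cor simple}
Let $d$ be a positive integer with at least two nonzero digits in base $p$. There is a constant $c>0$ such that, for large $g$, all but a proportion of at most $e^{-cg}$ of the simply branched covers of degree $d$ and genus $g$ with a given generic branch set have toric rank at least $cg$.
\end{cor}

\begin{rmk} \label{rmk limits}
The constant $c$ that we obtain is very small, and we do not prove that the ratio of toric rank to genus has a limiting value. In \S\ref{sec example} we treat an example in which this ratio tends to $8/9$. The same example shows that ``generic'' cannot be weakened to ``equidistant'' in part (b).
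\end{rmk}

\subsection{Theorem \ref{thm main} and earlier work} \label{sec intro comparison}

Cluster data was introduced for hyperelliptic curves in odd residue characteristic in \cite{ddmm}. Wild cyclic covers of prime degree are treated in \cite{lm,fy,gp,yelton}, and the degenerate hyperelliptic ones are studied through uniformization in \cite{vdpt}. Raynaud proved in \cite{raynaud90} that an \'etale Galois cover of $p$-power degree of a curve with good reduction has toric rank $0$; our proof of part (a) is his argument.

For groups with a non-normal Sylow subgroup, the detailed results on stable reduction known to us assume that $P$ is cyclic, and they mostly concern three branch points \cite{raynaud99,wewers,obus}. See \cite{chen} for a recent application of the stable reduction of covers. In another direction, resolution of nonsingularities \cite{tamagawa,lepage} produces covers whose reduction is more complicated than that of the base, but the Galois group is an output of the construction. In Theorem \ref{thm main}(b) the group is prescribed and arbitrary, and the conclusion holds for almost every cover.

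Our main tool is the different function of \cite{ctt}. Its relation to higher ramification groups (Lemma \ref{lemma filtration} below) is in substance contained in \cite{temkin17}. For superelliptic curves, Yelton points out its connection with his $p$th-power closeness function \cite[\S5]{yelton}. Our maximum principle is modeled on the subharmonicity of radii of convergence of $p$-adic differential equations \cite[Chapter 11]{kedlaya}, although the variable here is a modulus of the cover.

\subsection{Outline of the paper} \label{sec intro outline}

In \S\ref{sec preliminaries} we bound $t_\rho(Y)$ from below by counting points where components with different inertia groups meet, and we prove part (a). In \S\ref{sec different} we define the different $\delta(Y)$. In \S\ref{sec combs} we let the branch points gather into many clusters as a parameter tends to $0$, and we show that the different satisfies a maximum principle in the parameter, with a rigid case of equality. In \S\ref{sec maximal} we show that $\delta$ attains a maximum on the set of all $G$-covers.

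These ingredients are combined in \S\ref{sec proof of main}. A random cover degenerates, on a positive proportion of the clusters, to one fixed cover of maximal different. Each such cluster puts us in the case of equality, and rigidity then carries a meeting point of components from the degenerate cover to the generic one. We close with the example of trigonal curves in \S\ref{sec example}.

\section{Preliminaries on normalized models} \label{sec preliminaries}

Enlarging $K$ changes none of our statements, so we assume that $k$ is uncountable. Generic elements then exist over every countable subfield.

\subsection{Normalized models and inertia groups} \label{sec preliminaries models}

Let $Y$ be a $G$-cover, let $x$ be the standard coordinate on $\proj^1$, and let $w$ be any coordinate. The \emph{normalized model} of $Y$ with respect to $w$ is the normalization $\cY$ in $Y$ of the line $\proj^1_\cO$ with coordinate $w$. When no coordinate is named, we mean $w=x$. The \emph{inertia group} of a component of the special fiber $\cY_k$ is the subgroup of $G$ which fixes it pointwise. We use the following standard facts.
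\begin{itemize}
\item The curve $\cY_k$ is reduced, and it is connected if $Y$ is. Conversely, a finite free algebra over the Gauss valuation ring of $\bar K(w)$ which is reduced modulo the maximal ideal is integrally closed in its generic fiber.
\item The group $G$ permutes transitively the components of $\cY_k$, and also the branches of $\cY_k$ above any point of $\proj^1(k)$.
\item The inertia groups are $p$-groups, since the value group of $\bar K$ is divisible.
\end{itemize}

\begin{lemma} \label{lemma transfer}
Let $K_0\subset\bar K$ be algebraically closed, let $\cB'\subset\proj^1(K_0)$ be finite, and let $(z_i)$ and $(z_i')$ be tuples of the same length, each generic over $K_0$. There is a bijection between the $G$-covers branched within $\cB'\cup\{z_i\}$ and those branched within $\cB'\cup\{z_i'\}$. It preserves connectedness, local monodromy, the numbers $t_\rho$, and the invariants defined in \S\ref{sec different}.
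\end{lemma}

\begin{proof}
The fields $K_0(z_i)$ and $K_0(z_i')$ both carry the Gauss valuation. Hence $z_i\mapsto z_i'$ extends to a $K_0$-isomorphism of valued fields between their algebraic closures. The covers are defined over these closures. So are their normalized and semistable models (see \cite{temkin10}), and these models are compatible with extension of the valued field.
\end{proof}

\subsection{A lower bound for the toric rank} \label{sec preliminaries mixed}

Let $\rho$ be as in Theorem \ref{thm main}(b), and fix a nonzero vector $\xi\in\rho^{N_G(P)}$.

\begin{dfn} \label{dfn mixed}
The \emph{color} of the Sylow subgroup $gPg^{-1}$ is the vector $g\xi$. A component whose inertia group is a Sylow $p$-subgroup is given the color of that subgroup. A point is \emph{mixed} if it lies on two components of different colors.
\end{dfn}

As $\rho$ has no invariant vector, there are at least two colors.

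\begin{lemma} \label{lemma mixed}
Let $Y$ be a connected $G$-cover whose inertia groups are Sylow $p$-subgroups. If $\cY_k$ has mixed points above $n$ distinct points of $\proj^1(k)$, then $t_\rho(Y)\geq n-\dim\rho$.
\end{lemma}

\begin{proof}
Let $Z\subset\proj^1(k)$ consist of these $n$ points. Form the bipartite graph $\Lambda$ whose vertices are the components of $\cY_k$ and the points above $Z$, and whose edges are the branches above $Z$.

Choose an equivariant semistable model dominating $\cY$ in which the strict transforms of the components of $\cY_k$ are smooth and disjoint. By Zariski's main theorem, its fiber over a point above $Z$ is a connected curve, and this curve meets the strict transforms once for each branch. Collapsing each such curve to a vertex turns the dual graph $\Gamma$ into a graph containing $\Lambda$. Collapsing connected subgraphs is surjective on $H_1$, so $H_1(\Lambda,\cc)$ is a subquotient of $H_1(\Gamma,\cc)$.

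For $z\in Z$, choose a mixed point above $z$ and a branch at that point, and let $G_z\supseteq D_z$ be their stabilizers. Let $D$ be the stabilizer of a component. Comparing the multiplicities of $\rho$ in the $1$-chains and $0$-chains of $\Lambda$ gives
\begin{equation*}
t_\rho(Y)\geq\sum_{z\in Z}\big(\dim\rho^{D_z}-\dim\rho^{G_z}\big)-\dim\rho^D.
\end{equation*}
The group $D_z$ normalizes the inertia group of the component containing the chosen branch, so it fixes the color of that component. The group $G_z$ does not fix this color, because it moves the branch to one of another color. Each term of the sum is therefore at least $1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm main}(a)} \label{sec preliminaries normal}

Put $X=Y/P$. This is a cover of order prime to $p$ with equidistant branch set. By \cite[Expos\'e XIII]{sga1}, its normalized model $\mathcal X$ is smooth, and the points above the branch set have distinct reductions. Let $\eta$ be the generic point of $\mathcal X_k$.

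Suppose that $t(Y)>0$. A connected cyclic covering of degree $p$ of the dual graph defines a connected \'etale cover $Y'\to Y$ in which every valuation above $\eta$ splits. The Galois closure of $Y'\to X$ has a $p$-group as Galois group, and a decomposition group at $\eta$ is a proper subgroup. It therefore lies in a normal subgroup of index $p$. We obtain a connected cover $y^p=f$ of $X$ which is split at $\eta$ and has at most one branch point in each residue class.

Scale $f$ to have valuation $0$ at $\eta$. Its reduction is a $p$th power, so the orders of $f$ at the points of any residue class add up to a multiple of $p$. At most one of these orders is prime to $p$, so none is, and the cover is \'etale over $X$. By purity of the branch locus, it extends to a finite \'etale cover of $\mathcal X$. The special fiber of this extension is smooth and has $p$ components, which contradicts connectedness. \qed

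\section{The different function} \label{sec different}

Let $Y$ be a $G$-cover defined over a countable algebraically closed field $K_0$. Choose $\alpha$ generic over $K_0$ and a point $y\in Y(\bar K)$ above $\alpha$.

\begin{dfn} \label{dfn different}
For a coordinate $w$, let $\delta^w(Y)$ be $1/\#G$ times the valuation of the discriminant of the integral closure in $Y$ of the Gauss valuation ring of $\bar K(w)$. We call $\delta(Y):=\delta^x(Y)$ the \emph{different} of $Y$. For rational $a\geq0$ we put
\begin{equation*}
\delta_a(Y)=\delta^w(Y),\qquad\text{where } w=(x-\alpha)/\lambda \text{ and } v(\lambda)=a.
\end{equation*}
For real $a\geq0$, let $I_a(Y)\leq G$ be the stabilizer of the connected component through $y$ of the preimage of the analytic disc $\{v(x-\alpha)>a\}$. Let $\beta(Y)$ be the least $a\geq0$ with $I_a(Y)=1$.
\end{dfn}

\begin{lemma} \label{lemma filtration}
Up to conjugacy, the filtration $I_a=I_a(Y)$ is independent of $\alpha$ and $y$. The group $I_0$ is an inertia group, and each $I_a$ is normal in $I_0$. The filtration is right-continuous, has rational jumps, and is eventually trivial. Moreover, we have
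\begin{equation} \label{eq different}
\delta_a(Y)=\int_a^\infty\Big(1-\frac1{\#I_\tau}\Big)\,d\tau.
\end{equation}
In particular, $\delta_a(Y)>0$ if and only if $a<\beta(Y)$.
\end{lemma}

\begin{proof}
Let $V$ be the component of $\cY_k$ to which $y$ specializes, and let $I$ be its inertia group. Choose a rational function $T$ on $Y$, defined over $K_0$, which reduces to a separating element of $k(V)$. As $\alpha$ is generic, the reduction of $y$ is a smooth point with stabilizer $I$, and its residue class $U$ is an open unit disc with coordinate $T-T(y)$. For the same reason, the functions $dx/dT$ and $T\circ\sigma-T$, for $1\neq\sigma\in I$, have no zeros or poles on $U$.

It follows that $v(T\circ\sigma-T)$ is a constant $i(\sigma)>0$ on $U$. This constant is the valuation of $T\circ\sigma-T$ along $V$. Put $i(1)=\infty$. Automorphisms of $U$ are isometries, so $I^{(a')}=\{\sigma\in I: i(\sigma)>a'\}$ is a normal subgroup of $I$. It is the stabilizer of the subdisc $U_{a'}=\{v(T-T(y))>a'\}$.

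By Weierstrass preparation, on $U$ the function $x-\alpha$ is the product of $\prod_{\sigma\in I}(T-T(\sigma y))$ and a function of constant valuation $0$. Thus $U_{a'}$ is a component of the preimage of $\{v(x-\alpha)>a\}$, where
\begin{equation*}
a=\sum_{\sigma\in I}\min\{a',i(\sigma)\}.
\end{equation*}
So $I_a=I^{(a')}$, which proves everything but (\ref{eq different}).

The same factorization gives $v(dx/dT)=\sum_{\sigma\neq1}i(\sigma)$ on $U$. The different of a finite map of smooth relative curves is generated by its derivative. Rescaling $T$ and $x$ therefore yields
\begin{equation*}
\delta_a(Y)=v(dx/dT)+a'-a=\sum_{\sigma\neq1}\max\{i(\sigma)-a',0\}.
\end{equation*}
The right side vanishes for large $a'$ and has derivative $1-\#I_a$ in $a'$, while $da/da'=\#I_a$. This gives (\ref{eq different}).
\end{proof}

\begin{rmk} \label{rmk functoriality}
We will use the following properties without comment.
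\begin{enumerate}[(a)]
\item For a normal subgroup $N$, we have $I_a(Y/N)=I_a(Y)N/N$. Every $G/N$-cover is of the form $Y/N$, since the fundamental group of a punctured line is free.
\item Inducing a cover from a subgroup changes neither the filtration nor the different. The same holds for a change of coordinate in $\mathrm{PGL}_2(\cO)$, by which we may move all branch points into $\cO$.
\item The value of $\beta$ on a fiber product of covers is the maximum of its values on the factors.
\end{enumerate}
\end{rmk}

\section{Degenerating the branch points} \label{sec combs}

\subsection{Combs} \label{sec combs definition}

Suppose that we are given a finite set $\cB'\subset\proj^1(\bar K)$ containing $\infty$, finite sets $\cB_1,\dots,\cB_n\subset\cO$, and an integer $\ell(j,b)\geq1$ for each $j$ and each $b\in\cB_j$. Choose $\mu_1,\dots,\mu_n\in\cO$ whose reductions differ from each other and from those of the points of $\cB'$. Choose elements $\theta_{j,b,l}$ generic over the field generated by all of this data. For a parameter $s$, put
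\begin{equation} \label{eq comb}
z_{j,b,l}(s)=\mu_j+sb+s^2\theta_{j,b,l}\qquad(1\leq j\leq n,\ b\in\cB_j,\ 1\leq l\leq\ell(j,b)).
\end{equation}
We call the family $\cB(s)=\cB'\cup\{z_{j,b,l}(s)\}$ a \emph{comb}. Its \emph{$j$th tooth} is the line with coordinate $u_j=(x-\mu_j)/s$. Let $K_0$ be a countable algebraically closed field of definition for the comb. If $s$ is given a value generic over $K_0$, then the points (\ref{eq comb}) are generic over the field generated by $\cB'$.

Let $\Omega=\bigcup_i\bar K((s^{1/i}))$, and let $Y$ be a $G$-cover over $\Omega$ branched within $\cB(s)$. The $s$-adic Gauss valuation of $\Omega(u_j)$ has residue characteristic $0$ and divisible value group, so $Y$ is unramified there. Its residue algebra defines a $G$-cover $Y^{(j)}$ of the $u_j$-line over $\bar K$, which we call the \emph{$j$th limit} of $Y$.

To describe covers by tuples in $G$, we fix an embedding into $\cc$ of a countable field of definition, compatible with our roots of unity, and we extend it whenever that field grows. A \emph{standard system} is a basis of the fundamental group of a punctured affine line given by simple loops around the punctures which meet only at the base point. The ordered product of these loops is inverse to a loop around $\infty$. The next lemma is the usual description of admissible covers \cite{hm}.

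\begin{lemma} \label{lemma monodromy}
Fix a standard system for each $\aff^1\smallsetminus\cB_j$. There is a standard system for $\aff^1_\Omega\smallsetminus\cB(s)$, with the finite points of $\cB'$ coming last in any prescribed order, which has the following property. If $Y$ has monodromy $g_{j,b,l}$ at $z_{j,b,l}(s)$, then $Y^{(j)}$ is branched within $\cB_j\cup\{\infty\}$ and has monodromy tuple $(g_{j,b,1}\cdots g_{j,b,\ell(j,b)})_{b\in\cB_j}$.
\end{lemma}

\begin{proof}
Work over $\cc$ with $s$ small and positive. In the $u_j$-plane, take a large disc and remove a small disc around each $b\in\cB_j$. For small $s$, the resulting regions are disjoint in the $x$-plane and contain no point of $\cB(s)$, and the disc removed around $b$ contains exactly the points $z_{j,b,l}(s)$. Draw the given system inside the $j$th region. Split the loop around each removed disc into loops around the points in it, join the regions to a base point, and add loops around the points of $\cB'$. As $s\to0$, no branch point enters the $j$th region. The restriction of the cover to that region is therefore constant, and it is the restriction of $Y^{(j)}$.
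\end{proof}

In particular, any $n$ given $G$-covers with branch points in $\cO$ are the limits of a single cover of a suitable comb.

\subsection{Integral models of the family} \label{sec combs models}

Fix a comb, an element $\alpha$ generic over $K_0$, and finitely many coordinates of the form
\begin{equation} \label{eq coordinate}
w=(u_j-\alpha)/\lambda,\qquad 0\neq\lambda\in\cO.
\end{equation}
When $\lambda=1$, this defines the same model of the line as $u_j$. There are finitely many covers $Y$ over $\Omega$ which are branched within $\cB(s)$ and whose group is a quotient of $G$. All of them are defined over a finite extension of $K(s)$.

By a theorem of de Jong (\cite[Theorem 2.4]{dejong}; see also \cite{temkin10}), a projective curve with smooth generic fiber over an integral excellent base is dominated, after an alteration of the base, by a semistable curve with the same generic fiber. We apply this over the $s$-line $\proj^1_{\cO_K}$, and then apply semistable reduction to the new base. After a finite extension of $K$, we obtain
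\begin{itemize}
\item a smooth projective curve $H/K$, with $K(s)\subset K(H)\subset\Omega$, such that the $s$-adic valuation is centered at a point $h_0\in H(K)$; and
\item a regular semistable model $\cH$ of $H$ with smooth components, on which $s$ defines a morphism to $\proj^1_{\cO_K}$.
\end{itemize}
They have the property that, for each $Y$ and each $w$, the cover $Y$ is defined over $K(H)$ and extends to a semistable curve over $\cH$ mapping to $\cH\times\proj^1_w$.

The point $h_0$ specializes to a smooth point $e_0$ of a component $E_0$. After blowing up once, we may assume that $E_0$ is contracted by $s$. Let $\cH_0$ be the connected component containing $E_0$ of the fiber over the closed point $\bar s=0$. We call the components of $\cH_0$ \emph{inner}. We call the other components of $\cH_k$ which meet $\cH_0$ \emph{outer}. Outer components exist because $\cH_k$ is connected, and they dominate the $\bar s$-line.

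Now fix $Y$ and $w$, and write $G$ for the group of $Y$. Let $\cN$ be the normalization of $\cH\times\proj^1_w$ in $Y$. The semistable curve is normal, and it is finite over the generic point of each fiber of $\cH\times\proj^1_w\to\cH$. It therefore agrees with $\cN$ there, so that
\begin{equation} \label{eq reduced}
\text{every fiber of }\cN\to\cH\text{ is generically smooth.}
\end{equation}
Let $R$ be the Gauss valuation ring of $K(w)$. Then $\cH_R$ is a regular scheme of dimension $2$, and the restriction of $\cN$ to it is the spectrum of a locally free algebra $\cA$ of rank $\#G$.

For $h\in H(\bar K)$, the fiber of $\cA$ at $h$ is \'etale by (\ref{eq reduced}), and it defines a $G$-cover $Y_h$. We have $Y_{h_0}=Y^{(j)}$. If $s(h)\neq0,\infty$ and the points of $\cB(s(h))$ remain distinct, then $Y\mapsto Y_h$ is a bijection onto the covers branched within $\cB(s(h))$, preserving connectedness and local monodromy \cite[Expos\'e XIII]{sga1}.

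For any $h$, the pullback of $\cA$ along $h:\Spec(\cO)\to\cH$ has reduced reduction by (\ref{eq reduced}), so it is integrally closed. Its discriminant therefore computes $\delta^w(Y_h)$. Moreover, if $h$ specializes to $e$, then the components of the fiber $\cN_e$ correspond to those of the normalized model of $Y_h$ and have the same inertia groups.

For a component $E$ of $\cH_k$, let $d(E)$ be $1/\#G$ times the valuation of the discriminant of $\cA$ along $E$. For each outer $E$, choose a point $h_E\in H(\bar K)$ which specializes to a sufficiently general point of $E$, with $s(h_E)$ generic over $K_0(\alpha)$. We use the same points $h_E$ for all $Y$ and $w$.

\begin{lemma} \label{lemma values}
Near the inner components, the divisor of the discriminant of $\cA$ is vertical. For $w$ as in (\ref{eq coordinate}) and $a=v(\lambda)$, we have
\begin{equation*}
d(E_0)=\delta_a(Y^{(j)}),\qquad d(E)=\delta_a(Y_{h_E})\quad\text{for outer }E.
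\end{equation*}
Here $Y^{(j)}$ is taken with the coordinate $u_j$, and $Y_{h_E}$ with the coordinate $x$.
\end{lemma}

\begin{proof}
By (\ref{eq reduced}), the horizontal part of the divisor lies in the loci $w=w(z)$ for $z\in\cB(s)$. For $z=z_{j,b,l}$ we have $w(z)=(b-\alpha+s\theta_{j,b,l})/\lambda$. For the other finite points we have $w(z)=(z-\mu_j-s\alpha)/(s\lambda)$. In every case $1/w(z)$ is regular at the closed point $\bar s=0$ of $\proj^1_{\cO_K}$. So $w(z)$ takes a constant value in $\proj^1(k)$ along $\cH_0$, whereas the reduction of $w\in R$ is transcendental over $k$. This proves the first claim.

It follows that $d(E_0)=\delta^w(Y_{h_0})=\delta_a(Y^{(j)})$. Since $h_E$ is general, we also have $d(E)=\delta^w(Y_{h_E})$. At $h_E$ the value of $s$ is a unit, we have $w=(x-\mu_j-s\alpha)/(s\lambda)$, and $\mu_j+s\alpha$ is generic over $K_0(s)$. Hence $\delta^w(Y_{h_E})=\delta_a(Y_{h_E})$.
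\end{proof}

\subsection{The maximum principle} \label{sec combs principle}

For a component $E$, let $\cA_E$ be the restriction of $\cA$ to the curve $E_{k(w)}$, and let $\cN_E$ be the preimage of $E$ in $\cN$.

\begin{lemma} \label{lemma degree}
We have $\deg\cA_E\leq0$. If equality holds, then $w$ is constant on every irreducible curve which lies on two distinct components of $\cN_E$.
\end{lemma}

\begin{proof}
Let $\cA'$ be any locally free algebra on $E_{k(w)}$ with the same generic fiber as $\cA_E$. For a power $q$ of $p$, let $\cA'_q$ be its pullback to the smooth curve with function field $k(E)^{1/q}(w)$. This curve has the same genus as $E$. The generic fiber of $\cA'_q$ is reduced by (\ref{eq reduced}), so $\cA'_q$ is reduced. Its ring of global sections is thus a product of fields, one for each connected component of its spectrum, and this ring injects into the fiber at a rational point. By Riemann--Roch,
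\begin{equation*}
q\deg\cA'+\#G\,(1-g(E))\leq h^0(\cA'_q)\leq\#G.
\end{equation*}
Letting $q$ grow gives $\deg\cA'\leq0$.

Now let $\cA'\supseteq\cA_E$ be the algebra of the disjoint union of the irreducible components of $\Spec(\cA_E)$. We get $\deg\cA_E\leq\deg\cA'\leq0$. If $\deg\cA_E=0$, then $\cA_E=\cA'$, so these components are disjoint. A curve on two components of $\cN_E$ with nonconstant $w$ would have its generic point on two of them.
\end{proof}

\begin{prop} \label{prop maximum principle}
With $a=v(\lambda)$, we have
\begin{equation} \label{eq maximum principle}
\delta_a(Y^{(j)})\leq\max_{E\ \mathrm{outer}}\delta_a(Y_{h_E}).
\end{equation}
If equality holds, then $d$ takes a single value on all inner and outer components, and $\deg\cA_E=0$ for every inner $E$.
\end{prop}

\begin{proof}
The discriminant is a section of $(\det\cA)^{-2}$. Let $E$ be inner and let $\pi$ be a uniformizer of $K$. The special fiber of $\cH$ is reduced and has intersection number $0$ with $E$. Lemmas \ref{lemma values} and \ref{lemma degree} therefore give
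\begin{equation} \label{eq subharmonic}
\sum_{F\neq E}(E\cdot F)\big(d(F)-d(E)\big)=-\frac{2v(\pi)}{\#G}\deg\cA_E\geq0.
\end{equation}
Consider the maximum of $d$ over the inner and outer components. If it is attained at an inner component, then by (\ref{eq subharmonic}) it is attained at all neighbors of that component. Since $\cH_0$ is connected, $d$ is then constant. Both assertions now follow from Lemma \ref{lemma values} and (\ref{eq subharmonic}).
\end{proof}

\section{Covers with maximal different} \label{sec maximal}

To reach the case of equality in Proposition \ref{prop maximum principle}, we need a cover whose different is as large as possible. This section is devoted to the following statement.

\begin{prop} \label{prop maximal}
The different attains a maximum $\Delta$ on the set of all $G$-covers, and it does so on a connected cover. The inertia groups of any cover with different $\Delta$ are Sylow $p$-subgroups.
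\end{prop}

We call a $G$-cover \emph{maximal} if its different is $\Delta$.

\subsection{The case of $p$-groups} \label{sec maximal p-groups}

For a $p$-group $Q$, let $\beta(Q)$ be the supremum of $\beta(Y)$ over all $Q$-covers $Y$. The next proof adapts the familiar fact that the laws of a nilpotent group are detected on boundedly many variables \cite[Chapter 3]{neumann}.

\begin{lemma} \label{lemma beta attained}
The supremum $\beta(Q)$ is finite and is attained.
\end{lemma}

\begin{proof}
Given a $Q$-cover $Y$, move its branch points into $\cO$ and realize it as the limit of a cover of a comb with one tooth and $\cB'=\{\infty\}$. For rational $a$ with $0\leq a<\beta(Y)$, the inequality (\ref{eq maximum principle}) produces a cover with $\delta_a>0$ whose finite branch points are generic. It is therefore enough to consider covers $Y$ branched within $\{z_1,\dots,z_r,\infty\}$, with $z_1,\dots,z_r$ generic.

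Such a cover is given by a homomorphism $\phi$ to $Q$ from the free group on a standard system $x_1,\dots,x_r$. For $S\subseteq\{1,\dots,r\}$, let $\phi_S$ send $x_i$ to $\phi(x_i)$ if $i\in S$ and to $1$ otherwise. The corresponding cover $Y_S$ is branched within $\{z_i\}_{i\in S}\cup\{\infty\}$.

The augmentation ideal $\mathfrak n$ of $\ff_p[Q]$ satisfies $\mathfrak n^{\kappa+1}=0$ for some $\kappa$. Writing $\epsilon_i\in\{0,1\}$ for the indicator of $i\in S$, we have
\begin{equation*}
\phi_S(x_i^{\pm1})=1+\epsilon_i\big(\phi(x_i)^{\pm1}-1\big).
\end{equation*}
For any word $\omega$, the element $\phi_S(\omega)-1$ is therefore a multilinear polynomial of degree at most $\kappa$ in the $\epsilon_i$. If it vanishes whenever $\#S\leq\kappa$, then it vanishes identically. Thus $\ker\phi$ contains $\bigcap_{\#S\leq\kappa}\ker\phi_S$, and so
\begin{equation*}
\beta(Y)\leq\max_{\#S\leq\kappa}\beta(Y_S).
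\end{equation*}
By Lemma \ref{lemma transfer}, $\beta$ takes only finitely many values on $Q$-covers branched within $\infty$ and at most $\kappa$ generic points.
\end{proof}

For $a\geq0$, let $W_a$ be the normal subgroup of $P$ generated by the groups $I_a(Y)$ of all $P$-covers $Y$. For a normal subgroup $N$ of $P$, Remark \ref{rmk functoriality}(a) gives
\begin{equation} \label{eq W}
W_a\subseteq N\iff\beta(P/N)\leq a.
\end{equation}
So $W_a$ is a right-continuous decreasing filtration which is eventually trivial. The cover $y^p=x$ has nontrivial inertia, so $\beta(Q)\geq\beta(\zz/p\zz)>0$ for each nontrivial $p$-group $Q$. It follows that $W_a=P$ for $a<\beta(\zz/p\zz)$. We put
\begin{equation*}
\Delta=\int_0^\infty\Big(1-\frac1{\#W_a}\Big)\,da,
\end{equation*}
and we use the subscript $\tau-$ for the value of a filtration just to the left of $\tau$.

\begin{lemma} \label{lemma P maximal}
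There is a $P$-cover $Y$ with $I_a(Y)=W_a$ for all $a$, and hence with $\delta(Y)=\Delta$.
\end{lemma}

\begin{proof}
We may assume that $P\neq1$. Consider the finitely many pairs $(\tau,N)$, where $\tau>0$ and $N$ is a normal subgroup of $P$ with $W_\tau\subseteq N\subset W_{\tau-}$ and $[W_{\tau-}:N]=p$. By (\ref{eq W}) we have $\beta(P/N)=\tau$. Choose a rational $a<\tau$ with $W_a=W_{\tau-}$. By (\ref{eq different}), every $P/N$-cover satisfies
\begin{equation} \label{eq top}
\delta_a\leq(1-1/p)(\tau-a),
\end{equation}
with equality if and only if $\beta=\tau$. By Lemma \ref{lemma beta attained}, equality holds for the quotient by $N$ of some $P$-cover.

Take a $P$-cover of a comb which has these covers as its limits, with one tooth for each pair. On the tooth for $(\tau,N)$, apply Proposition \ref{prop maximum principle} to the quotient by $N$. In view of (\ref{eq top}), we are in the case of equality. Fixing any outer component $E$, we conclude that the fiber $Y$ at $h_E$ satisfies $\beta(Y/N)=\tau$ for all pairs simultaneously.

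Write $I_a=I_a(Y)$. Every subgroup of index $p$ in $P$ occurs in a pair, with $\tau=\beta(\zz/p\zz)$, so no such subgroup contains $I_0$. Hence $I_0=P$, and the groups $I_a\subseteq W_a$ are normal in $P$.

Suppose that the two filtrations differ, and let $\tau$ be the supremum of those $a$ with $I_a\neq W_a$. Then $W_\tau=I_\tau\subseteq I_{\tau-}\subsetneq W_{\tau-}$. As $P$ is a $p$-group, it has a normal subgroup $N\supseteq I_{\tau-}$ of index $p$ in $W_{\tau-}$. Now $(\tau,N)$ is one of our pairs and $\beta(Y/N)<\tau$, a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{prop maximal}} \label{sec maximal general}

\begin{lemma} \label{lemma globalize}
Let $F=\bar K(w)$, let $F^h$ be its henselization at the Gauss valuation, and let $Q$ be a $p$-group. Every continuous homomorphism $\psi:\mathrm{Gal}(\bar F/F^h)\to Q$ extends to $\mathrm{Gal}(\bar F/F)$.
\end{lemma}

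\begin{proof}
Let $Z\leq Q$ be central of order $p$. By induction, $\psi$ extends modulo $Z$. This extension lifts to a homomorphism $\psi'$ into $Q$ by Remark \ref{rmk functoriality}(a). On $\mathrm{Gal}(\bar F/F^h)$, the maps $\psi$ and $\psi'$ differ by a character with values in $Z$, given by the $p$th root of an element of $F^h$. Since $F$ is dense in $F^h$ and elements close to $1$ are $p$th powers, that element may be taken in $F$. The character thus extends to $\mathrm{Gal}(\bar F/F)$, and we twist $\psi'$ by it.
\end{proof}

\begin{proof}[Proof (of Proposition \ref{prop maximal})]
Let $Y$ be any $G$-cover. After conjugating, we may assume that $I=I_0(Y)$ lies in $P$. For rational $\varepsilon>0$, put $w=(x-\alpha)/\lambda$ with $v(\lambda)=\varepsilon$. The Gauss point of $w$ lies in the disc $\{v(x-\alpha)>0\}$, so a decomposition group of $Y$ at this point is contained in $I$. By Lemma \ref{lemma globalize}, there is an $I$-cover of the $w$-line whose different is $\delta_\varepsilon(Y)$. Inducing it to $P$, we see that its filtration is contained in $I\cap W_a$. Applying (\ref{eq different}) and letting $\varepsilon\to0$, we obtain
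\begin{equation*}
\delta(Y)\leq\int_0^\infty\Big(1-\frac1{\#(I\cap W_a)}\Big)\,da\leq\Delta.
\end{equation*}
Since $W_a=P$ for small $a$, the equality $\delta(Y)=\Delta$ forces $I=P$.

Inducing the cover of Lemma \ref{lemma P maximal} to $G$ shows that $\Delta$ is attained. Realize this induced cover as the limit of a cover $Y$ of a comb with one tooth. Let $\cB'$ contain enough finite points, and choose the monodromy at these points to generate $G$. Equality holds in (\ref{eq maximum principle}) for $a=0$, so $Y_{h_E}$ is both connected and maximal.
\end{proof}

\begin{rmk} \label{rmk uniform}
The numbers $\beta(Q)$ are attained on covers whose finite branch points are generic. So is $\Delta$, by a connected cover, if the finite points of $\cB'$ are taken to be generic. As in Lemma \ref{lemma transfer}, such covers do not depend on $K$. Hence there is a connected maximal cover whose number of branch points is bounded in terms of $G$ and $p$.
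\end{rmk}

\section{Proof of the main theorem} \label{sec proof of main}

Fix $\rho$ as in Theorem \ref{thm main}(b), together with the colors of Definition \ref{dfn mixed}. We use the construction of \S\ref{sec combs models} with $\lambda=1$ on every tooth, and we fix an outer component $E_\infty$ and the point $h_\infty=h_{E_\infty}$.

\begin{prop} \label{prop persistence}
Let $Y$ be a $G$-cover of a comb. Suppose that for $n'\geq1$ indices $j$, the limit $Y^{(j)}$ is maximal and has a mixed point above $\bar u_j=0$. Then $Y_{h_\infty}$ is maximal and has mixed points above at least $n'$ points of $\proj^1(k)$.
\end{prop}

\begin{proof}
Fix one such $j$, and let $\cN$ be the normalization of $\cH\times\proj^1_{u_j}$ in $Y$. By Proposition \ref{prop maximal}, equality holds in (\ref{eq maximum principle}). Thus $d(E)=\Delta$ for all inner and outer $E$, and $\deg\cA_E=0$ for all inner $E$. In particular, $Y_{h_\infty}$ is maximal.

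\textbf{Step 1: coloring the family.} Let $E$ be inner or outer. Each component $S$ of $\cN_E$ is a surface which is finite over $E\times\proj^1_k$. Its inertia group is contained in the inertia group of each component of a fiber $\cN_e$ that lies in $S$. The two groups are equal for general $e\in E(k)$, since an automorphism fixing infinitely many curves of $S$ pointwise fixes $S$ pointwise.

For general $e$, a cover $Y_h$ with $h$ specializing to $e$ has different $d(E)=\Delta$. The inertia group of $S$ is therefore a Sylow subgroup. For every $e$, the inertia groups of the components of $\cN_e$ are $p$-groups. It follows that every component of a fiber has the same inertia group, and hence the same color, as any surface $S$ containing it. Each point of $S$ lies on such a component. So a point of $\cN_e$ is mixed if and only if it lies on two components of $\cN_E$ of different colors.

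\textbf{Step 2: mixed points lie on mixed curves.} Let $y\in\cN_e$ be mixed, with $e\in E(k)$. The completed local ring of $\cN$ at $y$ is a normal domain of dimension $3$, in which $\cN_E$ is cut out by one equation. Grothendieck's connectedness theorem \cite[Expos\'e XIII, Th\'eor\`eme 2.1]{sga2} says that a hypersurface in a complete local domain of dimension at least $3$ has connected punctured spectrum. Hence any two components of $\cN_E$ through $y$ are joined by a chain of components in which consecutive members share a curve through $y$.

The color changes somewhere along such a chain. We get an irreducible curve $\Sigma\ni y$ lying on two surfaces of different colors. By Step 1 it is not a component of a fiber, so it maps onto $E$, and all of its closed points are mixed.

\textbf{Step 3: crossing the inner components.} The normalized model of $Y^{(j)}$ maps to the pullback of $\cN$ along $h_0$, birationally on each component of the special fiber. So $\cN_{e_0}$ has a mixed point above $\bar u_j=0$.

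Let $E$ be inner, and suppose that $\cN_e$ has a mixed point above $\bar u_j=0$ for one $e\in E(k)$. By Lemma \ref{lemma degree}, the function $u_j$ is constant on the curve $\Sigma$ of Step 2. Hence there is such a mixed point for every $e\in E(k)$. Since $\cH_0$ is connected, there is one above a chosen point $e_\infty\in\cH_0\cap E_\infty$. Applying Step 2 to $E_\infty$, we get a curve $\Sigma_j$ of mixed points which dominates $E_\infty$ and passes above $(e_\infty,\bar u_j=0)$.

\textbf{Step 4: combining the teeth.} Where $s$ is a unit, the coordinates $x$ and $u_j$ define the same model, so the schemes $\cN$ attached to the different teeth agree there. Let $\Sigma'\subset E_\infty\times\proj^1_x$ be the union of the closures of the images of the curves $\Sigma_j$. It is finite and flat over $E_\infty$. Because $x=\mu_j+su_j$, its fiber over $e_\infty$ contains the $n'$ distinct points $\bar\mu_j$. Its general fiber therefore has at least $n'$ points.

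Over the generic point of $E_\infty$, the fiber of $\cN$ has no embedded points, by normality, and so it is geometrically reduced by (\ref{eq reduced}). Thus $\cN$ is flat over $\cH$ with reduced fibers near a general point of $E_\infty$. Its pullback along $h_\infty$ is then the normalized model of $Y_{h_\infty}$, and the proposition follows.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm main}(b))]
Let $Y^*$ be a connected maximal $G$-cover as in Remark \ref{rmk uniform}. Every Sylow $p$-subgroup is the inertia group of a component of its normalized model, so at least two colors occur. The special fiber is connected, so it has a mixed point. After a change of coordinate in $\mathrm{PGL}_2(\cO)$, this point lies above $0$ and the branch set $\cB^*$ lies in $\cO$. Let $(\gamma_b)_{b\in\cB^*}$ be the monodromy tuple of $Y^*$ in a standard system.

Now let an $m$-generic type be given, with $\cB_0\subset\cB$ as in Definition \ref{dfn generic}. We may assume that a connected cover of this type exists. Let $\mathcal R$ be the union of the classes attached to at least $m$ points of $\cB_0$. Write each $\gamma_b$ as a product of $\ell(b)\leq\#G$ elements of $\mathcal R$. Together these factors form a word $\mathbf g^*$ of length at most $L:=\#G\cdot\#\cB^*$.

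We also need a list of classes in $\mathcal R$ whose product set is the commutator subgroup $[G,G]$. Any $g\in[G,G]$ is a product of at most $\#G$ expressions $\sigma\cdot\tau\sigma^{-1}\tau^{-1}$. Write $\sigma$ and $\sigma^{-1}$ as words in $\mathcal R$. According to whether we conjugate the letters of $\sigma^{-1}$ by $\tau$ or not, we get two words with the same sequence of classes and with products $g$ and $1$. Concatenating over all $g$ gives the required list. In front of it we put the class of each element of $\mathcal R$. The total length is at most $M:=3(\#G)^3$.

Put $n=\lfloor(m-M)/L\rfloor$. Inside $\cB_0$ we can choose $n$ disjoint \emph{blocks} of points, each carrying the sequence of classes of $\mathbf g^*$, together with further \emph{spare} points carrying the list just constructed. Let $\cB'$ be the complement in $\cB$ of the blocks. Form the comb with this $\cB'$, with $\cB_j=\cB^*$ for $1\leq j\leq n$, and with $\ell(j,b)=\ell(b)$. Attach the classes of the $j$th block to the points $z_{j,b,l}$. By Lemma \ref{lemma transfer}, it suffices to prove the theorem for the branch set $\cB(s(h_\infty))$.

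Take the standard system of Lemma \ref{lemma monodromy}, with the spare points last. Choose a tuple uniformly at random in $\prod_{z\neq\infty}C_z$, and let $Y$ be the resulting cover of the comb. The events that the $j$th block of the tuple equals $\mathbf g^*$ are independent, and each has probability at least $\varepsilon:=(\#G)^{-L}$. When the $j$th event occurs, we have $Y^{(j)}\cong Y^*$. By Chernoff's inequality, at least $\varepsilon n/2$ of these events occur, except with probability at most $e^{-\varepsilon n/8}$.

Let $\mathcal E$ be the event that $Y$ is connected and has local monodromy $C_\infty$ at $\infty$. Whatever the other entries are, some choice of the spare entries makes $\mathcal E$ occur. Indeed, the first ones can be made to run through $\mathcal R$. The rest can then give the total product any value in its coset modulo $[G,G]$, and this coset is the right one because a cover of the given type exists. So $\mathcal E$ has probability at least $(\#G)^{-M}$.

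Each connected cover of the given type arises from exactly $[G:Z(G)]$ tuples in $\mathcal E$. By Proposition \ref{prop persistence} and Lemma \ref{lemma mixed}, all but a proportion of at most $(\#G)^Me^{-\varepsilon n/8}$ of these covers satisfy
\begin{equation*}
t_\rho\geq\varepsilon n/2-\dim\rho.
\end{equation*}
The numbers $L$, $M$, and $\varepsilon$ depend only on $G$ and $p$. The theorem follows with $c=\varepsilon/(16L)$ and $m_0$ large enough.
\end{proof}

\begin{proof}[Proof (of Corollaries \ref{cor criterion} and \ref{cor simple})]
If $P$ is not normal, then any nontrivial constituent of the permutation representation on $G/N_G(P)$ may serve as $\rho$. A tuple in which each element of $G$ appears $m$ times, placed at generic points, defines a connected cover of $m$-generic type with equidistant branch set. Corollary \ref{cor criterion} thus follows from the two parts of Theorem \ref{thm main}.

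For Corollary \ref{cor simple}, take $G=S_d$, the class of transpositions at each of the $m=2g+2d-2$ branch points, and the standard representation $\rho$ of dimension $d-1$. The orbits of $P$ on $\{1,\dots,d\}$ have sizes given by the base-$p$ expansion of $d$. Two different sizes occur, so $N_G(P)$ is not transitive and fixes a nonzero vector of $\rho$. The degree-$d$ cover is $Y/S_{d-1}$, whose toric rank is at least $t_\rho(Y)$ by Remark \ref{rmk quotients}.
\end{proof}

\section{Trigonal curves in residue characteristic $2$} \label{sec example}

The smallest group to which Theorem \ref{thm main}(b) applies is $S_3$, with $p=2$. Here the distribution of the toric rank can be computed directly. Let $f$ be a monic polynomial of degree $2n+1$ with distinct roots, where $n\geq2$, and let $C$ be the curve $y^2=f(x)$ of genus $n$. Consider the connected $S_3$-covers $Y$ whose local monodromy is a transposition at $\infty$ and at each root of $f$. They are the connected \'etale cyclic triple covers of $C$, so they correspond to the nonzero classes $\chi\in H^1(C,\zz/3\zz)$ up to sign. The quotient of $Y$ by a transposition is a trigonal curve $T$ of genus $n-1$, and $t(Y)=t(C)+2t(T)$.

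\begin{ex} \label{ex generic}
Suppose that the roots of $f$ are generic. Then $\bar f'$ is the square of a separable polynomial of degree $n$, so the normalized model of $C$ has a rational special fiber with $n$ ordinary cusps. By Theorem \ref{thm main}(a), a semistable model of $C$ consists of a central line with $n$ trees of genus $1$ attached, as in \cite{lm}. Accordingly, $\chi$ is a tuple $(\chi_1,\dots,\chi_n)$ with $9$ choices for each entry.

The central line has three preimages in the reduction of $Y$. The preimage of the $i$th tree joins all three of them if $\chi_i\neq0$, and it joins no two of them otherwise. If $\nu$ is the number of nonzero entries, we get $t(Y)=2(\nu-1)$ and $t(T)=\nu-1$. The ratio of the toric rank of $T$ to its genus therefore tends to $8/9$ in probability. Exactly $8^n/2$ of the $(9^n-1)/2$ curves $T$ are potentially degenerate, although no two of their branch points collide.
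\end{ex}

\begin{ex} \label{ex special}
Now take $f=x^{2n+1}+1$. The branch set is again equidistant, so the cluster data is the same as in Example \ref{ex generic}. But $C$ is isomorphic over $\bar K$ to $y^2+y=x^{2n+1}$, which has good reduction. All of its \'etale cyclic triple covers then have good reduction as well, and $t(Y)=t(T)=0$ for every $\chi$.
\end{ex}

\end{document}
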